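\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}[1][Proof]{\noindent\emph{#1:} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\remark}{\medskip\noindent\textbf{Remark:} }

\begin{document}
\title{Global well-posedness and scattering for the non-elliptic, mass-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We prove that the mass-critical Hartree equation with non-elliptic dispersion is globally well-posed and scatters for all data in $L^2(\R^d)$, $d\ge3$, for either sign of the nonlinearity. The proof uses concentration compactness and an interaction Morawetz estimate in a single direction. It makes no use of the energy.

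\section{Introduction}
The subject of this paper is the large data theory of the equation
\begin{equation}\label{eq}
i\partial_tu+Lu=\mu\,(|x|^{-2}*|u|^2)\,u,\qquad u(0)=u_0\in L^2(\R^d),\quad d\ge3,
\end{equation}
where $\mu=\pm1$ and
\begin{equation}
L=\sum_{j=1}^da_j\partial_j^2,\qquad a_j\in\R\setminus\{0\}.
\end{equation}
The equation is called non-elliptic if the $a_j$ do not all have the same sign. For $d=4$ it is the Schr\"odinger--Poisson system $i\partial_tu+Lu=\mu\phi u$, $-\Delta\phi=4\pi^2|u|^2$.

Equation \eqref{eq} is mass-critical, because the scaling $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$ preserves both the equation and the conserved mass
\begin{equation}
M(u)=\int|u(t,x)|^2\,dx.
\end{equation}
Smooth solutions also conserve the energy
\begin{equation}
E(u)=\frac12\sum_ja_j\int|\partial_ju|^2\,dx+\frac\mu4\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^2}\,dx\,dy.
\end{equation}
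In the non-elliptic case the energy controls no Sobolev norm. The conservation laws therefore do not give global existence, even for Schwartz data.

Write $U(t)=e^{itL}$, $F(u)=(|x|^{-2}*|u|^2)u$ and $q=\frac{2d}{d-2}$. Let $L^{q,2}$ denote the Lorentz space.

\begin{definition}[Scattering size]
For an interval $J$ put $\|u\|_{Z(J)}=\|u\|_{L^2_tL^{q,2}_x(J\times\R^d)}$.
\end{definition}

\begin{definition}[Solution]
A solution on an interval $I$ is a function $u\in C(I;L^2)$ which belongs to $Z(J)$ for all compact $J\subset I$ and satisfies
\begin{equation}
u(t)=U(t-s)u(s)-i\mu\int_s^tU(t-\tau)F(u(\tau))\,d\tau,\qquad s,t\in I.
\end{equation}
It is maximal if it has no proper extension.
\end{definition}

\begin{definition}[Blowup]
A maximal solution blows up forward if $\|u\|_{Z([s,\sup I))}=\infty$ for $s\in I$. Backward blowup is defined in the same way.
\end{definition}

The local theory is standard. Its short proof is recalled in section two.

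\begin{theorem}[Local well-posedness]\label{lwp}
Each $u_0\in L^2$ generates a unique maximal solution $u$. Its lifespan $I$ is open and its mass is constant.
\begin{enumerate}
\item If $u$ does not blow up forward, then $\sup I=\infty$ and $U(-t)u(t)$ converges in $L^2$ as $t\to\infty$. Every element of $L^2$ is such a limit for some solution defined near $t=\infty$. The same holds backward in time.
\item If $M(u_0)$ is small, then $I=\R$ and $\|u\|_{Z(\R)}\lesssim\|u_0\|_2$.
\end{enumerate}
\end{theorem}

Our main result removes the smallness assumption.

\begin{theorem}[Spacetime bounds]\label{main}
Let $d\ge3$ and suppose that $\mu a_j>0$ for at least one $j$. This holds for both signs of $\mu$ if $L$ is non-elliptic. Then for every $u_0\in L^2(\R^d)$ the solution of \eqref{eq} is global, and
\begin{equation}\label{bound}
\|u\|_{Z(\R)}\le C(M(u_0))<\infty.
\end{equation}
There are $u_\pm\in L^2$ with $\|u(t)-U(t)u_\pm\|_2\to0$ as $t\to\pm\infty$. If $u_0\in H^1$, then also
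\begin{equation}\label{H1}
\sup_t\|\nabla u(t)\|_2\le C(M(u_0))\|\nabla u_0\|_2.
\end{equation}
\end{theorem}

\remark The condition on the signs is necessary. If $\mu a_j<0$ for all $j$, the equation is elliptic and focusing. Glassey's argument \cite{Gl}, applied to $\int\sum|a_j|^{-1}x_j^2|u|^2$, then shows that large multiples of a Gaussian blow up in finite time.

\remark The local nonlinearity $|u|^{4/d}u$ is not treated here. It is invariant under the non-compact orthogonal group of $L$, and our compactness argument does not apply to it.\medskip

For $L=\Delta$ and $\mu=1$, scattering was proved for radial data in \cite{MXZ} and for general data in \cite{MMRZ}. The corresponding theorem for the power nonlinearity is due to Dodson \cite{D1}. Non-elliptic Schr\"odinger equations arise in water waves, plasmas and optics. Their local theory and the absence of traveling waves were studied in \cite{GS1,GS2}, and \cite{SW} surveys the large data problem. A profile decomposition in two dimensions was obtained in \cite{DMPS}. For the defocusing Davey--Stewartson II equation, \cite{NRT} proved scattering in $L^2$ by inverse scattering. That method is not available for \eqref{eq}.

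We follow the concentration compactness method of \cite{KM}, in the mass-critical form developed in \cite{Ke,BV,TVZ}. Reversing time if necessary, relabeling the coordinates, and rescaling time and amplitude, we assume from now on that
\begin{equation}\label{norm}
\mu=a_1=1.
\end{equation}
Let $G$ be the group of unitary maps
\begin{equation}
(gf)(x)=N^{d/2}e^{i\theta}e^{ix\cdot\zeta}f(N(x-x_0)).
\end{equation}
We call $N>0$ the scale of $g$ and $\zeta\in\R^d$ its frequency.

\begin{theorem}[Concentration compactness]\label{cc}
If \eqref{bound} fails, there are a compact set $K\subset L^2\setminus\{0\}$ and a solution $u$ on $[0,\infty)$ such that $u(t)\in g(t)K$ for every $t\ge0$, where $g(t)\in G$ has scale $N(t)\le1$.
\end{theorem}

The usual proof of such a theorem starts from a refined Strichartz inequality. When $L$ is non-elliptic, Strichartz norms are invariant under hyperbolic rotations, so they cannot detect concentration modulo $G$. We prove instead an inverse theorem for the time integral of the potential energy.

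As in \cite{D1}, two scenarios remain.\medskip

\noindent1. The rapid cascade,
\begin{equation}
\int_0^\infty N(t)^3\,dt<\infty.
\end{equation}
2. The quasi-soliton,
\begin{equation}
\int_0^\infty N(t)^3\,dt=\infty.
\end{equation}

After integration in $x_2,\dots,x_d$, the mass and the first component of the momentum obey one dimensional balance laws in which $a_2,\dots,a_d$ do not appear. This gives an interaction Morawetz estimate. Estimates of this kind originate in \cite{CKSTT}. Weights depending on one direction were used in \cite{PV}, see also \cite{CGT}, and the symmetrization of the Hartree term is as in \cite{GV}. As in \cite{D2}, the derivative of our weight is both nonnegative and positive definite.

Together with a version of the long time Strichartz estimate of \cite{D1}, this estimate excludes the quasi-soliton. In the elliptic case the rapid cascade is excluded by conservation of energy. Here we show instead that its Morawetz action is negative. The solution must then contract in the $x_1$ direction by more than its initial width allows.\medskip

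Section two contains the linear and multilinear estimates, and section three the Morawetz inequality. Theorem \ref{cc} is proved in section four and the long time Strichartz estimate in section five. Sections six and seven exclude the two scenarios.

\section{Linear Estimates}
Constants may depend on $d$ and $L$. Besides $Z(J)$ we use $Z'(J)=L^2_tL^{q',2}_x(J\times\R^d)$ and the norms
\begin{equation}
\|u\|_{S}=\|u\|_{L^\infty_tL^2_x}+\|u\|_{Z},\qquad
\|u\|_{Y}=\|u\|_{L^\infty_tL^2_x}+\|(i\partial_t+L)u\|_{L^1_tL^2_x}.
\end{equation}
Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P^\zeta_{\le\lambda}$ be the multiplier $\chi((\xi-\zeta)/\lambda)$, and $P^\zeta_{>\lambda}=1-P^\zeta_{\le\lambda}$. We omit $\zeta$ when it is zero. These operators are uniformly bounded on all the spaces above.

Let $A=\mathrm{diag}(a_j)$. For $g\in G$ with scale $N$ and frequency $\zeta$ we have
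\begin{equation}\label{sym}
U(t)g=g_tU(N^2t),
\end{equation}
where $g_t\in G$ has the same scale and frequency, and center $x_0+2tA\zeta$. The map $u\mapsto g_tu(N^2t)$ takes solutions to solutions and preserves the norms $Z$, $S$ and $Y$. We call it the symmetry associated with $g$.

\begin{proposition}[Strichartz estimates]
We have $\|U(t)f\|_{L^{2+4/d}_{t,x}}\lesssim\|f\|_2$. If $(i\partial_t+L)u=F_1+F_2$ on $J$ and $s\in J$, then
\begin{equation}\label{str}
\|u\|_{S(J)}\lesssim\|u(s)\|_2+\|F_1\|_{Z'(J)}+\|F_2\|_{L^1_tL^2_x(J)}.
\end{equation}
In particular $\|u\|_S\lesssim\|u\|_Y$.
\end{proposition}

\begin{proof}
The kernel of $U(t)$ is a product of one dimensional Schr\"odinger kernels, so
\begin{equation}\label{disp}
\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}.
\end{equation}
Now apply \cite[Theorems 1.2 and 10.1]{KT}. The second of these gives the endpoint in Lorentz spaces.
\end{proof}

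The next estimate is the classical smoothing effect \cite{CS,KPV}.

\begin{lemma}[Local smoothing]\label{ls}
If $h(t)$ has Fourier support in $|\xi|\ge\lambda$ for all $t\in J$, then
\begin{equation}
\|\langle x\rangle^{-1}h\|_{L^2(J\times\R^d)}\lesssim\lambda^{-1/2}\|h\|_{Y(J)}.
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula we may take $h=U(t)f$. Splitting $f$ into $2d$ pieces, we may assume that $\pm\xi_j\ge\lambda/\sqrt d$ on the support of $\hat f$, for one $j$ and one sign. Change variables from $\xi_j$ to $A\xi\cdot\xi$. By Plancherel's theorem, for each $x_j$ the integral of $|h|^2$ in $t$ and the other space variables is $O(\lambda^{-1}\|f\|_2^2)$. Integrate this against $\langle x_j\rangle^{-2}$.
\end{proof}

\begin{definition}
Let
\begin{equation}
b(f_1,f_2)^2=\iint\frac{|f_1(x)|^2|f_2(y)|^2}{|x-y|^2}\,dx\,dy,\qquad B_J(u,v)=\|b(u(t),v(t))\|_{L^2_t(J)},
\end{equation}
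and let $F(f_1,f_2,f_3)=(|x|^{-2}*(f_1\bar f_2))f_3$.
\end{definition}

The quantity $B$ is symmetric, is a seminorm in each argument, and is invariant under the symmetries.

\begin{lemma}[Multilinear estimates]\label{ml}
We have
\begin{equation}\label{b1}
B(u,v)\lesssim\|u\|_Z\|v\|_{L^\infty_tL^2_x},
\end{equation}
\begin{equation}\label{b2}
|\langle F(f_1,f_2,f_3),f_4\rangle|\le\min\{b(f_1,f_3)b(f_2,f_4),\ b(f_2,f_3)b(f_1,f_4)\}.
\end{equation}
The left side of \eqref{b2} is bounded by a constant times the product of the $L^{q,2}$ norms of any two of the $f_i$ and the $L^2$ norms of the other two. Moreover,
\begin{equation}\label{b3}
\|F(u_1,u_2,u_3)\|_{Z'}\lesssim\min\{B(u_1,u_3)\|u_2\|_{L^\infty_tL^2_x},\ B(u_2,u_3)\|u_1\|_{L^\infty_tL^2_x}\},
\end{equation}
\begin{equation}\label{b4}
\|F(u_1,u_2,u_3)\|_{L^1_tL^2_x}\lesssim\|u_i\|_Z\|u_j\|_Z\|u_k\|_{L^\infty_tL^2_x},\qquad\{i,j,k\}=\{1,2,3\}.
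\end{equation}
\end{lemma}

\begin{proof}
Since $|x|^{-1}\in L^{d,\infty}$, H\"older's inequality gives $\sup_y\||x-y|^{-1}f\|_{L^2_x}\lesssim\|f\|_{L^{q,2}}$. Thus $b(f_1,f_2)\lesssim\|f_1\|_{L^{q,2}}\|f_2\|_2$, which implies \eqref{b1}. Estimate \eqref{b2} is the Cauchy--Schwarz inequality on $\R^{2d}$. Any two indices lie in different factors of one of the products in \eqref{b2}, which proves the next assertion. Estimates \eqref{b3} and \eqref{b4} follow by duality.
\end{proof}

\begin{proof}[Proof of theorem \ref{lwp}]
By \eqref{b4},
\begin{equation}\label{lip}
\|F(u)-F(v)\|_{L^1_tL^2_x}\lesssim(\|u\|_Z+\|v\|_Z)^2\|u-v\|_{L^\infty_tL^2_x}.
\end{equation}
Suppose $\|U(t)u_0\|_{Z(J)}\le\eta$, with $\eta$ small in terms of an upper bound for $\|u_0\|_2$. Then the Duhamel map is a contraction in $S(J)$ on the set where $\|u\|_Z\le2\eta$ and $\|u\|_{L^\infty_tL^2_x}\le2\|u_0\|_2$. This also works with initial time $\pm\infty$. Uniqueness follows from \eqref{lip}. Mass is conserved because $F(u)\in L^1_{t,\mathrm{loc}}L^2_x$ and $\langle F(u),u\rangle$ is real. If $u$ does not blow up forward, then $F(u)\in L^1_tL^2_x$ up to $\sup I$. So $U(-t)u(t)$ has a limit there, and maximality forces $\sup I=\infty$.
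\end{proof}

\begin{theorem}[Stability]\label{stab}
Let $\tilde u\in C(J;L^2)$ solve $(i\partial_t+L)\tilde u=F(\tilde u)+e$, with $\|\tilde u\|_{S(J)}\le R$. Let $s\in J$ and suppose
\begin{equation}
\epsilon:=\|f-\tilde u(s)\|_2+\|e\|_{Z'(J)}\le\epsilon_0(R).
\end{equation}
Then the solution with $u(s)=f$ exists on $J$, and $\|u-\tilde u\|_{S(J)}\le C(R)\epsilon$.
\end{theorem}

\begin{proof}
Divide $J$ into $O(1+R^2/\eta^2)$ intervals on which $\|\tilde u\|_Z\le\eta$. On such an interval, with endpoint $s'$, \eqref{str} and \eqref{lip} give for $h=u-\tilde u$
\[
\|h\|_S\lesssim\|h(s')\|_2+\epsilon+(\eta+\|h\|_S)^2\|h\|_S.
\]
Take $\eta$ small and use a continuity argument on each interval in turn.
\end{proof}

Applied to $u$ and its small spatial translates, theorem \ref{stab} shows that \eqref{bound} implies \eqref{H1}. In view of theorem \ref{lwp}, it therefore only remains to prove \eqref{bound}. Taking $\tilde u=U(t)f_n$ and using \eqref{b3} gives the following.

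\begin{corollary}\label{smallB}
Let $f_n$ be bounded in $L^2$, let $0\in J$, and suppose $B_J(U(t)f_n,U(t)f_n)\to0$. Then for large $n$ the solutions with data $f_n$ exist on $J$ and are bounded in $S(J)$.
\end{corollary}

\section{Local Conservation of mass and momentum}
In this section $w\in C(J;H^s)$ and $e\in L^1(J;H^s)$ for every $s$, and
\begin{equation}
(i\partial_t+L)w=Ww+e,\qquad W=|x|^{-2}*|w|^2.
\end{equation}
Write $x=(x_1,x')$.

\begin{definition}[Reduced densities]
Define functions of $(t,x_1)$ by
\begin{equation}
\rho=\int|w|^2\,dx',\qquad p=\int\mathrm{Im}(\bar w\,\partial_1w)\,dx',\qquad k=\int|\partial_1w|^2\,dx'.
\end{equation}
\end{definition}

By \eqref{norm}, the operator $L-\partial_1^2$ acts only in $x'$. It is symmetric, so it does not contribute to $\partial_t\rho$ or $\partial_tp$. Hence
\begin{align}
\partial_t\rho&=-2\partial_1p+2\int\mathrm{Im}(\bar we)\,dx',\label{mass}\\
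\partial_tp&=-2\partial_1k+\tfrac12\partial_1^3\rho-\int|w|^2\partial_1W\,dx'+\int\mathrm{Re}(\bar e\,\partial_1w-\bar w\,\partial_1e)\,dx'.\label{mom}
\end{align}

Fix a nonzero even Schwartz function $\varphi\ge0$ on $\R$ such that $\hat\varphi(\eta)=\int e^{-ir\eta}\varphi(r)\,dr$ is nonnegative and supported in $[-1,1]$. For example, let $\hat\varphi$ be the convolution of a nonnegative even bump with itself. Put $\psi(r)=\int_0^r\varphi$ and
\begin{equation}
\mathcal M[w]=\iint\psi(r-r')\,p(r)\rho(r')\,dr\,dr',\qquad
D[w]=\frac1{4\pi}\int\hat\varphi(\eta)\,\eta^2|\hat\rho(\eta)|^2\,d\eta.
\end{equation}
Since $\psi$ is odd, $\mathcal M$ does not change when $w$ is multiplied by $e^{-ix\cdot\zeta}$. Since $\psi$ is bounded, it follows that
\begin{equation}\label{action}
|\mathcal M[w]|\lesssim\|w\|_2^3\,\|(\nabla-i\zeta)w\|_2\qquad\text{for all }\zeta\in\R^d.
\end{equation}

\begin{lemma}[Monotonicity formula]\label{mor}
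Let $\Phi=\psi*\rho$ and $\Pi=-\psi*p$, regarded as functions of $x_1$, and let $T=2\Phi\partial_1+\Phi'+2i\Pi$. Then
\begin{equation}
\frac d{dt}\mathcal M[w]\ge D[w]+\mathrm{Re}\int\bar e\,Tw\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{mass} and \eqref{mom} and integrate by parts. The terms containing $e$ add up to $\mathrm{Re}\int\bar e\,Tw$. The others are
\begin{equation}
\iint\varphi(r-r')\Big[2k(r)\rho(r')-2p(r)p(r')+\tfrac12\rho'(r)\rho'(r')\Big]dr\,dr'-\int\Phi|w|^2\partial_1W\,dx.
\end{equation}
Because $p^2\le k\rho$, we have $2p(r)p(r')\le k(r)\rho(r')+k(r')\rho(r)$. So the first two terms in the bracket make a nonnegative contribution. The third contributes $D[w]$ by Plancherel's theorem.

In the last integral replace $|x|^{-2}$ by $(|x|^2+\delta)^{-1}$. After symmetrization, the last term becomes
\begin{equation}
\iint\frac{(\Phi(x_1)-\Phi(y_1))(x_1-y_1)}{(|x-y|^2+\delta)^2}|w(x)|^2|w(y)|^2\,dx\,dy.
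\end{equation}
This is nonnegative since $\Phi'=\varphi*\rho\ge0$. As $\partial_1W=|x|^{-2}*\partial_1|w|^2$, we may let $\delta\to0$ by dominated convergence.
\end{proof}

\section{Concentration Compactness}
The elements of $G$ tend weakly to zero as their parameters leave compact sets. Consequently, for compact $K_1,K_2\subset L^2\setminus\{0\}$,
\begin{equation}\label{proper}
\{g\in G:\ gK_1\cap K_2\ne\emptyset\}\quad\text{is compact.}
\end{equation}

\begin{lemma}[Inverse estimate]\label{inv}
Let $f_n$ be bounded in $L^2$. Suppose that $g_nU(t_n)f_n\rightharpoonup0$ for all sequences $g_n\in G$ and $t_n\in\R$. Then $B_\R(U(t)f_n,U(t)f_n)\to0$.
\end{lemma}

\begin{proof}
Assume $\|f_n\|_2\le1$ and write $u=U(t)f_n$, suppressing $n$. For $N\in2^{\mathbf Z}$ let $m_N(t,x)=\int_{|y-x|\le1/N}|u(t,y)|^2\,dy$. Then
\begin{equation}\label{dyad}
B_\R(u,u)^2\lesssim\iint\sum_NN^2m_N(t,x)\,|u(t,x)|^2\,dx\,dt.
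\end{equation}
Fix $\epsilon>0$, and let $H(t,\cdot)$ be the Hardy--Littlewood maximal function of $|u(t)|^2$. As in Hedberg's inequality \cite{He},
\[
\sum_{N:\,m_N\le\epsilon}N^2m_N\lesssim\sum_NN^2\min(\epsilon,N^{-d}H)\lesssim\epsilon^{1-2/d}H^{2/d}.
\]
By the maximal theorem and the $L^{2+4/d}_{t,x}$ estimate, these terms contribute $O(\epsilon^{1-2/d})$ to \eqref{dyad}.

Let $E$ be the set of $t$ such that $m_N(t,x)>\epsilon$ for some $N$ and $x$. For $t\in E$ let $N_t$ be the largest such $N$. Let $D_t$ be a ball of radius $1/N_t$ carrying mass greater than $\epsilon$, chosen measurably among balls with rational centers. The remaining terms in \eqref{dyad} contribute $O(\int_EN_t^2\,dt)$. It suffices to prove that this integral tends to zero as $n\to\infty$.

If it does not, then along a subsequence there are $\delta>0$ and sets $E'\subset E$ with $\int_{E'}N_t^2\,dt=\delta$. Put $h_t=U(-t)1_{D_t}u(t)$. Since $\langle f_n,h_t\rangle>\epsilon$,
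\begin{equation}\label{TT}
\epsilon^2\delta^2\le\Big\|\int_{E'}N_t^2h_t\,dt\Big\|_2^2\le2\iint_{s,t\in E',\ N_s\le N_t}N_t^2N_s^2\,|\langle h_t,h_s\rangle|\,ds\,dt.
\end{equation}
Set $\vartheta=N_s/N_t\le1$ and $\sigma=N_t^2(s-t)$. By \eqref{disp}, $|\langle h_t,h_s\rangle|\lesssim\min(1,|\vartheta\sigma|^{-d/2})$. As $d\ge3$, this gives for fixed $t$
\[
N_s^2|\langle h_t,h_s\rangle|\,ds\lesssim\vartheta^{1/2}\min(1,|\sigma|^{-3/2})\,d\sigma.
\]
The region where $\vartheta<1/R$ or $|\sigma|\notin[1/R,R]$ therefore contributes $O(\delta R^{-1/2})$ to \eqref{TT}. Fix $R$ large in terms of $\epsilon$ and $\delta$. Then there are pairs $(t_n,s_n)$ outside that region with $|\langle h_{t_n},h_{s_n}\rangle|\ge\epsilon^2/8$.

Translate time so that $t_n=0$. Scale and translate space so that $D_{t_n}$ is the unit ball. Now $1/R\le|s_n|\le R$. Since $A$ is invertible, a Galilean symmetry moves the center of $D_{s_n}$ to the origin without moving $D_{t_n}$. By hypothesis the transformed data $\tilde f_n$ tend weakly to zero, while
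\[
\|1_{|x|\le R}\,U(s_n)\,1_{|x|\le1}\tilde f_n\|_2\ge\epsilon^2/8.
\]
Along a subsequence $s_n$ has a nonzero limit. The operators $1_{|x|\le R}U(s_n)1_{|x|\le1}$ then converge in Hilbert--Schmidt norm, and we have a contradiction.
\end{proof}

\begin{lemma}[Decoupling]\label{dec}
Let $z_n$ be global solutions, bounded in $S(\R)$, with $U(-s_n)z_n(s_n)\rightharpoonup0$ for some $s_n\in\R$. Then $B_\R(v,z_n)\to0$ for every $v\in Z(\R)$.
\end{lemma}

\begin{proof}
It is enough to argue along subsequences, so let $s_n\to s_\infty\in[-\infty,\infty]$. For $\phi\in L^2$ put $h=U(t)\phi$. By \eqref{b1} and \eqref{b3},
\[
|\langle U(-t)z_n(t)-U(-s)z_n(s),\phi\rangle|=\Big|\int_s^t\langle F(z_n),h\rangle\,d\tau\Big|\le C\|h\|_{Z([s,t])}.
\]
By the Arzel\`a--Ascoli theorem we may assume that $U(-t)z_n(t)\rightharpoonup f(t)$, uniformly for $t\in[-\infty,\infty]$. Then $f(s_\infty)=0$, and $z(t)=U(t)f(t)$ has finite $S(\R)$ norm.

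The $z_n$ are bounded in $Y(\R)$ by \eqref{b4}. By lemma \ref{ls}, $\langle x\rangle^{-1}P_{>\lambda}z_n$ is $O(\lambda^{-1/2})$ in $L^2_{t,x}$, and so is its weak limit. Also $P_{\le\lambda}(z_n-z)\to0$ pointwise and boundedly, and it is bounded in $L^\infty_tL^2_x$. Hence $\langle x\rangle^{-1}(z_n-z)\to0$ in $L^2(J\times\R^d)$ for bounded $J$. If $v$ is bounded and compactly supported, then $|x|^{-2}*|v|^2\lesssim_v\langle x\rangle^{-2}$, and thus
\begin{equation}\label{conv}
B_\R(v,z_n-z)\to0.
\end{equation}
By density and \eqref{b1}, this holds for all $v\in Z(\R)$.

Write $F(z_n)-F(z)=F(z_n-z,z_n,z_n)+F(z,z_n-z,z_n)+F(z,z,z_n-z)$. By \eqref{b2},
\[
\int|\langle F(z_n)-F(z),h\rangle|\,dt\le C\,B_\R(h,z_n-z)+C\,B_\R(z,z_n-z)\to0.
\]
Therefore $f(t)=-i\int_{s_\infty}^tU(-\tau)F(z)\,d\tau$, with $F(z)\in L^1_tL^2_x$. Since $\langle F(z),z\rangle$ is real, $\|f(t)\|_2$ is constant. So $z=0$, and \eqref{conv} is the claim.
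\end{proof}

Let $\mathcal L(m)$ be the supremum of $\|u\|_{Z(I)}$ over all solutions of mass at most $m$, and let $M_c=\sup\{m:\mathcal L(m)<\infty\}$. Theorem \ref{lwp} gives $M_c>0$. For the rest of the paper we assume that \eqref{bound} fails, that is, $M_c<\infty$.

Let $\mathcal C$ be the set of data of mass $M_c$ whose maximal solutions blow up in both directions. It is invariant under $G$ and under the flow. It is also invariant under complex conjugation, since $\bar u(-t)$ is a solution whenever $u$ is.

\begin{proposition}[Palais--Smale condition]\label{PS}
Let $u_n$ be solutions on $I_n\ni0$ with $\limsup M(u_n)\le M_c$. Suppose that their $Z$ norms on $I_n\cap[0,\infty)$ and on $I_n\cap(-\infty,0]$ both tend to infinity. Then for some $g_n\in G$ a subsequence of $g_nu_n(0)$ converges in $L^2$ to an element of $\mathcal C$.
\end{proposition}

\begin{proof}
We pass to subsequences freely. By corollary \ref{smallB}, lemma \ref{inv} and \eqref{sym}, after applying symmetries we have $U(t_n)u_n(0)\rightharpoonup\phi\ne0$. We may assume that $t_n=0$ or $t_n\to\pm\infty$. Put $w_n=u_n(0)-U(-t_n)\phi$. Then
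\[
U(t_n)w_n\rightharpoonup0,\qquad M(w_n)=M(u_n)-M(\phi)+o(1).
\]

Suppose $M(w_n)$ has a positive limit. Then this limit and $M(\phi)$ are both less than $M_c$. By theorem \ref{lwp} there is a solution $v$ of mass $M(\phi)$ with $\|v(-t_n)-U(-t_n)\phi\|_2\to0$. Let $z_n$ be the solution with $z_n(-t_n)=w_n$. By the definition of $M_c$, both $v$ and $z_n$ are global and bounded in $S(\R)$.

The difference $F(v+z_n)-F(v)-F(z_n)$ is a sum of terms $F(u_1,u_2,u_3)$ in which $\{u_1,u_3\}$ or $\{u_2,u_3\}$ equals $\{v,z_n\}$. By \eqref{b3} its $Z'$ norm is $O(B_\R(v,z_n))$, which tends to zero by lemma \ref{dec}. Theorem \ref{stab}, applied at time $-t_n$, now bounds $u_n(\cdot+t_n)$ in $S(\R)$. This is a contradiction, so $w_n\to0$.

If $t_n\to\pm\infty$, the $Z$ norm of $U(t)u_n(0)$ tends to zero on one half line. This contradicts corollary \ref{smallB}. Hence $u_n(0)\to\phi$. By theorem \ref{stab} the solution with data $\phi$ blows up in both directions, and so $M(\phi)=M_c$.
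\end{proof}

\begin{proof}[Proof of theorem \ref{cc}]
Choose solutions on compact intervals with mass at most $M_c+1/n$ and $Z$ norm at least $n$. Translate time so that $t=0$ divides the norm equally. Proposition \ref{PS} shows that $\mathcal C\ne\emptyset$.

Let $\Gamma=e^{-|x|^2}$ and $\beta(f)=\max_{g\in G}|\langle gf,\Gamma\rangle|$. The function $\beta$ is continuous, $G$ invariant, and positive for $f\ne0$. Put $K=\{f\in\mathcal C:|\langle f,\Gamma\rangle|=\beta(f)\}$, so that $\mathcal C=GK$. If $f_n\in K$, then along a subsequence $g_nf_n\to f\in\mathcal C$, and $|\langle g_n^{-1}f,\Gamma\rangle|\to\beta(f)>0$. So $g_n$ stays in a compact set, and $K$ is compact. It is invariant under conjugation.

By theorems \ref{lwp} and \ref{stab}, after replacing $K$ by a fixed dilate we may assume that the solutions with data in $K$ exist on $[-1,1]$. They form a compact subset $\mathcal K$ of $S([-1,1])$.

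For a solution with values in $\mathcal C$ choose $g(t)$ with $u(t)\in g(t)K$. Let $N(t)$ and $\zeta(t)$ be its scale and frequency. By \eqref{sym} and \eqref{proper}, if $|t-s|\le N(s)^{-2}$, then $t$ lies in the lifespan and
\begin{equation}\label{const}
N(t)\sim N(s),\qquad|\zeta(t)-\zeta(s)|\lesssim N(s).
\end{equation}
In particular $N$ is locally bounded. If $N$ is bounded on $[0,\sup I)$, then $\sup I=\infty$, and we finish by rescaling.

Otherwise there are $\tau_n\to\sup I$ with $N(\tau_n)\to\infty$ and $N\le2N(\tau_n)$ on $[0,\tau_n]$. Let $u_n$ be the solution with data $g(\tau_n)^{-1}u(\tau_n)\in K$. Along a subsequence these data converge in $K$. Let $v$ be the maximal solution generated by the limit. For each $t\le0$ in its lifespan, $u_n(t)\to v(t)$. Since $\tau_nN(\tau_n)^2\to\infty$, for large $n$ we have $u_n(t)\in g_nK$ with $g_n$ of scale at most $2$. By \eqref{proper} the same holds for $v(t)$. The previous case now applies to $\bar v(-t)$.
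\end{proof}

\remark From now on $u$ is the solution just constructed, and constants may depend on it.\medskip

Define $t_0=0$, $N_j=N(t_j)$, $\zeta_j=\zeta(t_j)$, $t_{j+1}=t_j+N_j^{-2}$ and $J_j=[t_j,t_{j+1}]$. By \eqref{const} and the compactness of $\mathcal K$, there is $C_0\ge1$ such that
\begin{equation}\label{steps}
N_j\le1,\qquad N_{j+1}\sim N_j,\qquad|\zeta_{j+1}-\zeta_j|\le C_0N_j,\qquad\|u\|_{S(J_j)}\lesssim1.
\end{equation}
The two scenarios of the introduction correspond to $\sum N_j<\infty$ and $\sum N_j=\infty$.

\begin{lemma}\label{prop}
There is a bounded nonincreasing function $\omega$, with $\omega(R)\to0$ as $R\to\infty$, such that the following hold uniformly in $j$.
\begin{enumerate}
\item If $P$ is a Fourier multiplier whose symbol is bounded by $1$ and vanishes for $|\xi-\zeta_j|<RN_j$, then
\begin{equation}\label{freq}
\|Pu\|_{Y(J_j)}\le\omega(R).
\end{equation}
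\item For $t\in J_j$,
\begin{equation}\label{space}
\iint_{|x-y|>R/N_j}|u(t,x)|^2|u(t,y)|^2\,dx\,dy\le\omega(R).
\end{equation}
\item If $\epsilon>0$ and $h$ has Fourier support in $|\xi-\zeta_j|\ge\lambda$, then
\begin{equation}\label{bil}
B_{J_j}(u,h)^2\le\epsilon^2\|h\|_{Z(J_j)}^2+C_\epsilon\frac{N_j}\lambda\|h\|_{Y(J_j)}^2.
\end{equation}
\item There is $\eta_0>0$ such that, if $t\in J_j$ and $\|w-u(t)\|_2\le\eta_0$, then
\begin{equation}\label{low}
D[w]\gtrsim N_j^3.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements are invariant under the symmetries. For them we may take $J_j=[0,1]$, $N_j=1$, $\zeta_j=0$ and $u\in\mathcal K$. The set $\mathcal K$ is compact in $C_tL^2_x$, and $F(\mathcal K)$ is compact in $L^1_tL^2_x$ by \eqref{lip}. This gives \eqref{freq} and \eqref{space}.

Let $v=u\,1_{\{|x|\le R,\ |u|\le R\}}$. By compactness, $\|u-v\|_{L^\infty_tL^2_x}\to0$ as $R\to\infty$, uniformly on $\mathcal K$. Estimate $B(h,u-v)$ by \eqref{b1}. Estimate $B(h,v)\le C_R\|\langle x\rangle^{-1}h\|_{L^2_{t,x}}$ by lemma \ref{ls}. This proves \eqref{bil}.

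For \eqref{low}, fix $R$ such that $\omega(R)\le M_c^2/6$ and $\hat\varphi\ge\hat\varphi(0)/2>0$ on $[-1/R,1/R]$. Let $\rho$ be the reduced density of $u(t)$. For $|\eta|\le N_j/R$, \eqref{space} gives
\[
|\hat\rho(\eta)|^2=\iint\cos(\eta(x_1-y_1))|u(x)|^2|u(y)|^2\,dx\,dy\ge\tfrac12M_c^2-\tfrac32\omega(R)\ge\tfrac14M_c^2.
\]
Replacing $u(t)$ by $w$ changes $\hat\rho$ uniformly by $O(\eta_0)$. Now integrate over $|\eta|\le N_j/R$, recalling that $N_j\le1$.
\end{proof}

\section{Long time Strichartz estimate}
A block is a finite union $J$ of consecutive intervals $J_j$. Let $\kappa(J)=\sum_{J_j\subset J}N_j$, and let $\zeta_J$ be the frequency $\zeta_j$ of its first interval. By \eqref{steps},
\begin{equation}\label{drift}
|\zeta_j-\zeta_J|\le C_0\kappa(J)\qquad\text{for }J_j\subset J.
\end{equation}

\begin{lemma}\label{rec}
Let $J$ be a block and suppose that $|\zeta_j-\zeta|\le\lambda/16$ for all $J_j\subset J$. Put $h=P^\zeta_{>\lambda/8}u$ and $\gamma=\max_{J_j\subset J}\|h\|_{Y(J_j)}$. Then
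\begin{equation}\label{gam}
\gamma\le\omega\Big(\frac\lambda{16\max_{J_j\subset J}N_j}\Big),
\end{equation}
and for all $s\in J$ and $\epsilon>0$,
\begin{equation}\label{rec1}
\|P^\zeta_{>\lambda}u\|_{S(J)}\le C\|P^\zeta_{>\lambda}u(s)\|_2+C(\epsilon+\gamma)\|h\|_{Z(J)}+C_\epsilon\Big(\frac{\kappa(J)}\lambda\Big)^{1/2}\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier support of $h$ lies in $|\xi-\zeta_j|\ge\lambda/16$, so \eqref{gam} follows from \eqref{freq}. Let $v=u-h$. Then $F(v)$ has Fourier support in $|\xi-\zeta|\le3\lambda/4$, so $P^\zeta_{>\lambda}F(v)=0$. Also
\begin{equation}\label{tel}
F(u)-F(v)=F(u,u,h)+F(h,u,v)+F(v,h,v).
\end{equation}
By \eqref{b3}, the $Z'(J)$ norm of \eqref{tel} is at most a constant times $B_J(u,h)+B_J(h,h)$. The second term is $O(\gamma\|h\|_{Z(J)})$ by \eqref{b1}. For the first, sum \eqref{bil} over $J_j\subset J$. Then apply \eqref{str}.
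\end{proof}

\begin{theorem}[Long time Strichartz estimate]\label{lts}
There is $0<c_0\le1/(16C_0)$ such that
\begin{equation}
\mathcal S(\lambda)=\sup\big\{\|P^{\zeta_J}_{>\lambda}u\|_{S(J)}:\ J\text{ is a block},\ \kappa(J)\le c_0\lambda\big\}
\end{equation}
is bounded on $(0,\infty)$ and tends to zero as $\lambda\to\infty$. Here the supremum of the empty set is zero.
\end{theorem}

\begin{proof}
Define $\mathcal S_m$ in the same way, using only blocks contained in $[0,t_m]$. Each $\mathcal S_m$ is bounded. Let $J$ be such a block with $\kappa(J)\le c_0\lambda$. By \eqref{drift}, lemma \ref{rec} applies with $\zeta=\zeta_J$. Since $N_j\le\min(1,c_0\lambda)$ on $J$,
\[
\gamma\le\gamma_\lambda:=\omega\big(\tfrac1{16}\max(\lambda,c_0^{-1})\big).
\]

Divide $J$ from left to right as follows. At each step take the longest block $J'$ with $\kappa(J')\le c_0\lambda/32$, or a single interval if there is no such block. Two consecutive pieces have total $\kappa$ greater than $c_0\lambda/32$, so there are at most $65$ pieces.

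On a piece $J'$ of the first kind, $|\zeta_{J'}-\zeta_J|\le\lambda/16$ implies $h=P^{\zeta_J}_{>\lambda/8}P^{\zeta_{J'}}_{>\lambda/32}u$. Thus $\|h\|_{Z(J')}\lesssim\mathcal S_m(\lambda/32)$. On a single interval $\|h\|_Z\lesssim\gamma$. Finally $\|P^{\zeta_J}_{>\lambda}u(s)\|_2\le\gamma$. So \eqref{rec1} gives
\begin{equation}\label{rec2}
\mathcal S_m(\lambda)\le C(\epsilon+\gamma_\lambda)\mathcal S_m(\lambda/32)+C_\epsilon\gamma_\lambda,
\end{equation}
where $C$ is independent of $m$, $\epsilon$ and $c_0$.

Choose $\epsilon$ and $c_0$ so that $C(\epsilon+\gamma_\lambda)\le1/2$ for all $\lambda$. Taking the supremum over $\lambda$ bounds $\mathcal S_m$ uniformly in $m$. Hence $\mathcal S$ is bounded and satisfies \eqref{rec2}. Since $\gamma_\lambda\to0$, it follows that $\limsup_{\lambda\to\infty}\mathcal S(\lambda)=0$.
\end{proof}

\section{Rapid cascade}
Suppose $\sum N_j<\infty$, and put $\kappa_j=\sum_{i\ge j}N_i$. By \eqref{steps} the frequencies $\zeta_j$ converge. After a Galilean symmetry their limit is zero, so that
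\begin{equation}
|\zeta_i|\le C_0\kappa_j\qquad\text{for }i\ge j.
\end{equation}

\begin{theorem}[Additional regularity]\label{reg}
We have $u\in C([0,\infty);H^s)$ for every $s$, and
\begin{equation}\label{grad}
\|\nabla u(t)\|_2\lesssim\kappa_j\qquad\text{for }t\ge t_j.
\end{equation}
\end{theorem}

\begin{proof}
Fix $j$ and let $\mathcal T(\lambda)=\|P_{>\lambda}u\|_{S([t_j,\infty))}$. The constants below do not depend on $j$. If $\lambda\ge4\kappa_j/c_0$, then $P_{>\lambda}=P_{>\lambda}P^{\zeta_j}_{>\lambda/4}$. So theorem \ref{lts} gives $\mathcal T(\lambda)\lesssim\mathcal S(\lambda/4)\lesssim1$.

Now let $\lambda\ge256\kappa_j/c_0$. Apply lemma \ref{rec} on $[t_j,t_m]$, with $\zeta=0$ and initial time $t_m$. Since $N_m\to0$ and $\zeta_m\to0$, \eqref{freq} shows that $\|P_{>\lambda}u(t_m)\|_2\to0$ as $m\to\infty$. Next,
\[
h=P_{>\lambda/8}P_{>\lambda/64}u,\qquad(i\partial_t+L)h=P_{>\lambda/8}\big(F(u)-F(P_{\le\lambda/64}u)\big).
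\]
By \eqref{lip} and \eqref{steps}, both $\|h\|_{Z([t_j,t_m])}$ and $\gamma$ are $O(\mathcal T(\lambda/64))$. Using also \eqref{gam} and letting $m\to\infty$, we obtain
\begin{equation}
\mathcal T(\lambda)\le\Big[C\epsilon+C\omega\Big(\frac\lambda{16\kappa_j}\Big)+C_\epsilon\Big(\frac{\kappa_j}\lambda\Big)^{1/2}\Big]\mathcal T(\lambda/64).
\end{equation}
Given $s>0$, we can choose $\epsilon$ and then $C_s\ge256/c_0$ so that the bracket is at most $64^{-s}$ for $\lambda\ge C_s\kappa_j$. Iteration gives $\mathcal T(\lambda)\lesssim_s(\kappa_j/\lambda)^s$ in this range. This proves the regularity. Taking $s=2$, and using conservation of mass for the frequencies below $C_2\kappa_j$, gives \eqref{grad}.
\end{proof}

\begin{theorem}[No rapid cascade]\label{nocas}
The case $\sum N_j<\infty$ does not occur.
\end{theorem}

\begin{proof}
By theorem \ref{reg} we may apply lemma \ref{mor} with $w=u$ and $e=0$. By \eqref{action} and \eqref{grad}, $\mathcal M[u(t)]\to0$ as $t\to\infty$. Since $|J_i|=N_i^{-2}$, \eqref{low} and \eqref{steps} give
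\begin{equation}\label{neg}
-\mathcal M[u(t)]\ge\int_{t_{j+1}}^\infty D[u(\tau)]\,d\tau\gtrsim\kappa_{j+1}\gtrsim\kappa_j\qquad\text{for }t\in J_j.
\end{equation}

For $R>0$ let $\Psi_R(r)=\int_0^r\psi(r')1_{|r'|\le R}\,dr'$. This function is even and $0\le\Psi_R(r)\lesssim\min(|r|,R)$. Define the truncated width
\begin{equation}
\Theta_R(t)=\iint\Psi_R(r-r')\rho(t,r)\rho(t,r')\,dr\,dr'\ge0.
\end{equation}
By \eqref{mass},
\begin{equation}
\frac d{dt}\Theta_R=4\mathcal M[u]-4\iint_{|r-r'|>R}\psi(r-r')p(r)\rho(r')\,dr\,dr'.
\end{equation}
For $t\in J_j$ the last integral is $O(\kappa_j\,\omega(RN_j)^{1/2})$, by Cauchy--Schwarz, \eqref{grad} and \eqref{space}. In view of \eqref{neg}, there are constants $\Lambda,c>0$ such that
\[
\frac d{dt}\Theta_R\le-c\kappa_j\le-cN_j\quad\text{on }J_j,\qquad\text{provided }RN_j\ge\Lambda.
\]
Take $R=\Lambda\max_{j<m}N_j^{-1}$, which tends to infinity with $m$. Integrating over $[0,t_m]$ gives
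\begin{equation}
\Theta_R(0)\ge c\sum_{j<m}N_j^{-1}\ge\frac c\Lambda R.
\end{equation}
But $\Theta_R(0)/R\to0$ as $R\to\infty$ by dominated convergence. This is a contradiction.
\end{proof}

\section{Quasi-soliton}

\begin{theorem}[No quasi-soliton]\label{nosol}
The case $\sum N_j=\infty$ does not occur.
\end{theorem}

\begin{proof}
After a Galilean symmetry, $\zeta_0=0$. Let $J=[0,t_m]$ and $\lambda=\kappa(J)/c_0$. Then $\lambda\to\infty$ as $m\to\infty$. Write $u=u_l+u_h$ with $u_l=P_{\le\lambda}u$. By theorem \ref{lts},
\begin{equation}\label{hi}
\|u_h\|_{S(J)}\le\mathcal S(\lambda)=o(1).
\end{equation}
Let $P=P_{\le10\lambda}$. We apply lemma \ref{mor} to
\[
w=Pu,\qquad e=PF(u)-F(Pu).
\]

Since $\|w-u\|_2\le\|u_h\|_2=o(1)$ on $J$, \eqref{low} gives, for large $m$,
\begin{equation}\label{q1}
\int_JD[w]\,dt\gtrsim\kappa(J)=c_0\lambda.
\end{equation}

For $t\in J_j\subset J$ the Fourier support of $w(t)$ lies in $|\xi-\zeta_j|\le21\lambda$, by \eqref{drift}. Split it at $|\xi-\zeta_j|=\lambda^{1/2}$. By \eqref{action}, \eqref{freq} and $N_j\le1$,
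\begin{equation}\label{q2}
|\mathcal M[w(t)]|\lesssim\|(\nabla-i\zeta_j)w(t)\|_2\lesssim\lambda^{1/2}+\lambda\,\omega(\lambda^{1/2})=o(\lambda).
\end{equation}

It remains to estimate the error. The coefficients of $T$ satisfy $|\Phi|+|\Phi'|\lesssim1$ and $|\Pi|\lesssim\lambda$. So $TP$ has norm $O(\lambda)$ on $L^2$ and on $L^{q,2}$. Since $\hat\psi$ is supported in $[-1,1]$, the operator $T$ enlarges Fourier supports by at most $1$. With $T$ regarded as given, define
\begin{equation}
\mathcal E(f_1,f_2,f_3,f_4)=\big\langle PF(f_1,f_2,f_3)-F(Pf_1,Pf_2,Pf_3),\ TPf_4\big\rangle.
\end{equation}
The error in lemma \ref{mor} is $\mathrm{Re}\,\mathcal E(u,u,u,u)$. Expand each argument as $u_l+u_h$. We claim that the terms with at most one factor $u_h$ vanish.

If $f_1=f_2=f_3=u_l$, then $Pu_l=u_l$ and $F(u_l)$ has Fourier support in $|\xi|\le6\lambda$. So the first entry of the inner product is zero.

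Otherwise $f_4=u_l$, and exactly one of $f_1,f_2,f_3$ is $u_h$. Then $TPf_4$ has Fourier support in $|\xi|\le2\lambda+1\le3\lambda$, so the outer $P$ may be dropped. What remains of the first entry is $F$ evaluated on two copies of $u_l$ and one copy of $(1-P)u_h$. Its Fourier support lies in $|\xi|\ge6\lambda$, so it is orthogonal to $TPf_4$. This proves the claim.

In each remaining term we put two factors $u_h$ in $L^{q,2}$ and the other two factors in $L^2$, as lemma \ref{ml} allows. By \eqref{hi},
\begin{equation}\label{q3}
\int_J|\mathcal E(u,u,u,u)|\,dt\lesssim\lambda\|u_h\|_{Z(J)}^2=o(\lambda).
\end{equation}
Integrating lemma \ref{mor} over $J$ and using \eqref{q1}, \eqref{q2} and \eqref{q3}, we get $\lambda\lesssim o(\lambda)$. This is false for large $m$.
\end{proof}

Theorems \ref{nocas} and \ref{nosol} show that the solution constructed in section four cannot exist. Hence $M_c=\infty$, which proves theorem \ref{main}.

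\end{document}
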